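# Quantum Markov Chains: Square-Root-Horizon Estimation Without Pruning or Reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how many queries to a coherent simulator of an unknown $n$-state Markov chain are needed to learn its $t$-step distribution to total-variation error $\varepsilon$. Block-encoded amplitude updates are biased on chains with hubs, and the best general estimator known to us uses $\tilde O(nt/\varepsilon)$ queries. For every fixed integer $k\ge1$, we give an estimator that uses $\tilde O\big(n\sqrt t\,(1/\varepsilon+t^{1/k})\big)$ queries. It applies to every chain and every initial distribution, with no pruning, reversibility, sparsity or spectral gap. We also estimate stationary distributions with $\tilde O(n\sqrt{t_{\rm mix}}/\varepsilon)$ queries. A family of single-hub chains requires $\Omega(n\sqrt t/\varepsilon)$ quantum queries and $\Omega(nt/\varepsilon^2)$ classical samples. The exponents of $n$, $t$ and $\varepsilon$ are therefore optimal. All bounds concern queries, not gate counts.

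## 1. Introduction

A discrete-time Markov chain (DTMC) with transition matrix $P$ turns an initial distribution $p$ into a forecast $pP^t$. In recommendation networks the chain is directed, may be dense, and often has hubs that attract much of the flow. Peretz, Dinh and Koren (2025) approximate such forecasts by applying a block-encoding of $P$ to the amplitudes $\sqrt{p_i}$. They report that deleting the hub colours of a fashion catalogue roughly halves the error, and they give a contraction analysis for reversible chains. However, deleting hubs changes the chain being forecast, and the update has a bias that more shots cannot remove (Section 4.1).

Consistent estimators are available at a higher price. Classical simulation needs $O(n/\varepsilon^2)$ trajectories, and multidimensional amplitude estimation reduces this to $\tilde O(n/\varepsilon)$ (van Apeldoorn, 2021). Both pay $t$ transitions per trajectory. Quantum fast-forwarding replaces $t$ by $\sqrt t$, but it relies on reversibility (Apers & Sarlette, 2019). We ask whether both quadratic savings are available for an arbitrary chain.

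We show that they are, up to a subpolynomial factor in $t$. The estimator learns a coarse model of the chain, propagates it at no query cost, and corrects it with signed particles that each consult the true chain only a few times. There are three contributions: (1) Finite horizons: $pP^t$ can be learned with $\tilde O(n\sqrt t\,(1/\varepsilon+t^{1/k}))$ queries for every fixed $k$ (Theorem 1); (2) Long-run behaviour: PageRank with restart probability $\alpha$ can be learned to entrywise relative error $\varepsilon$ with $\tilde O(n/(\varepsilon\sqrt\alpha))$ queries, and the stationary distribution to total-variation error $\varepsilon$ with $\tilde O(n\sqrt{t_{\rm mix}}/\varepsilon)$ queries (Theorem 2); and (3) Optimality: lower bounds with the same exponents hold even for reversible chains with one hub (Theorem 3).

## 2. Literature Review

Fast-forwarding applies the $t$-th power of the discriminant of a reversible chain in $\tilde O(\sqrt t)$ walk steps (Apers & Sarlette, 2019). Combined with tomography, it already gives the scaling sought here when the chain is reversible, its stationary weights are known and the start is warm. Its Chebyshev expansion does not extend directly to nonreversible chains (Banerjee et al., 2026). For those chains, Claudon et al. (2025) and Drif (2026) construct reflections about, and preparations of, stationary states. They assume either access to the reversed chain or a form of approximate reversibility.

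A second line of work concerns precision. Cornelissen et al. (2022) give near-optimal estimators for vector means, and Marsden et al. (2025) control the error in every fixed direction. In reinforcement learning, Wang et al. (2021) obtain a square-root dependence on the effective horizon for the normalised value function of one discounted reward. Doriguello (2026) gives recent finite-horizon bounds. A total-variation guarantee must cover all $2^n$ indicator rewards at once, and these results do not provide it at the same cost.

The preprocessing below adapts several known ideas:

- effective-resistance sampling (Spielman & Srivastava, 2011), with its regularised and quantum versions (Kapralov et al., 2014; Apers & de Wolf, 2020);
- preconditioning of directed chains while lowering the restart probability (Cohen et al., 2016, 2017);
- expander decomposition of the bipartite lift (Ahmadinejad et al., 2023).

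Correcting a coarse model by a short series, and splitting time dyadically, are familiar from derandomisation (Ahmadinejad et al., 2020; Chen et al., 2023). Our variance analysis is inspired by the entropy method (Benjamini et al., 2015) and by localisation of electrical flows (Schild et al., 2018; Gurel-Gurevich et al., 2026). The main new ingredients are entrywise calibration from forward queries alone (Lemma 3) and a particle estimator whose variance is small from any initial distribution (Lemmas 6 and 7).

## 3. Method

We first fix the access model and four standard tools, then describe the estimator, and finally prove the lemmas on which it rests.

**Table 1.** Main notation.

| Symbol | Remarks |
|---|---|
| $P,\ Q$ | Unknown chain and learned model |
| $\alpha,\ u,\ \lambda$ | Restart probability, restart distribution, and $\alpha/(2n)$ |
| $\bar Q,\ \pi_Q$ | $(1-\alpha)Q$ and the PageRank vector of $Q$ |
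| $x$ | Known approximation of $\pi_P$ |
| $C,\ \xi=(v,C),\ m_\xi$ | Piece, slot and slot weight |
| $\beta,\ \eta$ | Accuracies of the sketch |
| $L$ | $2+\log(nT/(\varepsilon\delta))$, where $T$ is $t$, $1/\alpha$ or $t_{\rm mix}$ |
| $A\lesssim B$ | $A\le L^cB$ for an absolute constant $c$ |

### 3.1. *Preliminaries*

A query is a possibly controlled use of the unitary
$$O_P|i\rangle|0\rangle=|i\rangle\sum_j\sqrt{P_{ij}}\,|j\rangle|\mathrm{junk}_{ij}\rangle$$
or of its inverse. This is the standard quantum generative model (Wang et al., 2021). All other operations are free.

Measures are row vectors and functions are column vectors. Quotients and square roots of vectors are taken entrywise, and $u_0$ is the uniform distribution. Randomised steps are run with failure probabilities that sum to at most $\delta$, which costs only logarithmic factors. We argue on the event that all of them succeed.

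**(M) Mean estimation** (the quantum isotropifier of Marsden et al., 2025). Suppose a circuit samples $Y\in\mathbb R^d$ with $\mathbb E\|Y\|_2^2\le\sigma^2$, and let $0<\theta\le\sigma/\sqrt d$. Then $\tilde O(\sigma/\theta)$ uses of the circuit and its inverse give an estimate of $\mathbb EY$. For each fixed unit vector, the error along that vector is at most $\theta$ with probability at least $1-\delta$.

**(A) Weighted sampling.** Suppose known weights $\omega_{ij}\ge0$ satisfy $\sum_{ij}\omega_{ij}P_{ij}\le1/4$ and $\sum_i\max_j\omega_{ij}\le B$, where $B\ge1$. Then a circuit with $\tilde O(\sqrt B)$ queries outputs $(i,j)$ with probability $\omega_{ij}P_{ij}$, and a null symbol otherwise.

To build it, choose $i$ with probability $\max_j\omega_{ij}/B$, query $j$, and accept with probability $\omega_{ij}/\max_j\omega_{ij}$. Then multiply the accepted amplitude by $\sqrt B$ using linear amplitude amplification (Low & Chuang, 2017; see also Cornelissen et al., 2022). The cost is logarithmic in the inverse implementation error. We charge that error to $\delta$ and treat the circuit as exact.

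**(B) Matrix Bernstein inequality** (Tropp, 2012). Suppose a random $N\times N$ matrix satisfies $\|X\|,\|\mathbb EXX^{\top}\|,\|\mathbb EX^{\top}X\|\le b$, where $b\ge1$. For $\eta\le1$, the average of $O(b\eta^{-2}\log(N/\delta))$ independent copies is within $\eta$ of $\mathbb EX$ with probability at least $1-\delta$.

**(X) Expander decomposition** (Kannan et al., 2004). Let a graph on $U$ have edge weights $w$ and positive vertex weights $\nu_v$ that dominate its degrees. Put $\ell=\log_2(2\nu(U)/\min_v\nu_v)$. There is a partition of $U$ that cuts weight at most $\nu(U)/100$ and whose parts $C$ satisfy
$$\min_c\sum_{v\in C}\nu_v(g_v-c)^2\le O(\ell^2)\sum_{\{v,v'\}\subseteq C}w_{vv'}(g_v-g_{v'})^2\quad\text{for all }g.$$
Indeed, repeatedly remove cuts of conductance below $1/(100\ell)$, charge each to its smaller side, and apply Cheeger's inequality to the final parts.

### 3.2. *Quantum Logic and Flow*

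**Calibration.** Fix $\alpha\in(0,1/2]$ and a distribution $u$ with $u_i\ge1/(2n)$. For a stochastic matrix $Q$, define $\pi_Q$ by $\pi_Q=\alpha u+\pi_Q\bar Q$. Then $\pi_Q(i)\ge\alpha u_i\ge\lambda$. Writing $\pi=\pi_Q$, put
$$H_Q(f)=\sum_i\pi_if_i\,\big((I-\bar Q)f\big)_i=\frac12\sum_{ij}\pi_i\bar Q_{ij}(f_i-f_j)^2+\frac\alpha2\sum_i(\pi_i+u_i)f_i^2,\tag{1}$$
and let $R_Q(i,i')=\sup_{f\ne0}(f_i-f_{i'})^2/H_Q(f)$. A vector $x$ is *calibrated* for $Q$ if $\varphi=x/\pi_Q$ satisfies
$$|\varphi_i-1|\le\tfrac12,\qquad(\varphi_i-\varphi_{i'})^2\le\lambda R_Q(i,i')\qquad\text{for all }i,i'.$$

**Sketch.** Let $V$ contain a departure copy $i^-$ and an arrival copy $i^+$ of each state. A function on $V$ is written as a pair, with the departure values first. Put $\kappa_{i^\pm}=\lambda+\alpha x_i$ and
$$\mathcal E_Q(g)=\sum_{ij}x_iQ_{ij}(g_{i^-}-g_{j^+})^2+\sum_{v\in V}\kappa_vg_v^2.$$
If $x$ is calibrated for $Q$, replacing $x$ by $\pi_Q$ and $Q$ by $\bar Q$ changes this form by at most a constant factor. In particular, $\mathcal E_Q((f,f))=O(H_Q(f))$.

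A *sketch* partitions the pairs $(i,j)$ into sets $E_C$, called *pieces*. Each piece has a vertex set $V_C\subseteq V$ that contains $i^-$ and $j^+$ for all its pairs. A *slot* is a pair $\xi=(v,C)$ with $v\in V_C$, and it carries a weight $m_\xi>0$. Every vertex lies in between $1$ and $O(L)$ slots, so the number $N$ of slots satisfies $2n\le N\lesssim n$. In sums over $\xi$, the letters $v$ and $C$ denote its components.

Let $g_C$ be the $m$-weighted mean of $g$ on $V_C$, and put $\nabla_\xi g=g_v-g_C$. Let $d^Q_\xi$ be the sum of $x_iQ_{ij}$ over the pairs of $E_C$ that meet $v$. Let $A^Q$ be the slot-indexed matrix whose nonzero entries are
$$A^Q_{i^-C,\,j^+C}=\frac{x_iQ_{ij}}{\sqrt{m_{i^-C}\,m_{j^+C}}},\qquad(i,j)\in E_C.$$

The sketch also contains estimates $\hat d$ and $\hat A$. For a suitable absolute constant $c_0$, a stochastic matrix $Q$ *fits* the sketch if:

- **(F1)** $x$ is calibrated for $Q$;
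- **(F2)** $d_\xi^Q+\kappa_v\le m_\xi$ for all $\xi$, and $\sum_\xi m_\xi(\nabla_\xi g)^2\le L^{c_0}\mathcal E_Q(g)$ for all $g$;
- **(F3)** $|d^Q_\xi-\hat d_\xi|\le\beta\sqrt{\lambda m_\xi}$ for all $\xi$, and $\|A^Q-\hat A\|\le\eta$.

These conditions are semialgebraic and involve only $Q$ and known data. If $P$ fits, some fitting $Q$ can therefore be found without queries.

**Difference of two fitting chains.** Suppose $Q$ and $Q'$ both fit. Put $\psi=\pi_Q/x$. Let $\psi_C$ be its value at the departure slot of $C$ with the largest weight, or $1$ if $C$ has no departure slot. For a function $h$ on $V$, define
$$y_i=\pi_Q(i)h_{i^-},\qquad a_i=\frac{y_i}{x_i},\qquad a_C=\psi_Ch_C,\qquad D_\xi(h)^2=(\nabla_\xi h)^2+\frac{\lambda h_C^2}{m_\xi}.$$
Let $b$ be any function on $V$ with arrival values $f$. The rows of $Q'-Q$ sum to zero, and
$$a_i(b_{j^+}-b_{i^-})=(a_i-a_C)\nabla_{j^+C}b+a_C\nabla_{j^+C}b-a_i\nabla_{i^-C}b.$$
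Hence
$$y(Q'-Q)f=\sum_C\sum_{(i,j)\in E_C}x_i(Q'-Q)_{ij}(a_i-a_C)\nabla_{j^+C}b+\sum_\xi m_\xi c^0_\xi\,\nabla_\xi b.\tag{2}$$
Here $c^0_\xi$ is $(d_\xi^{Q'}-d_\xi^Q)/m_\xi$ multiplied by $a_C$ at an arrival slot, and by $-a_i$ at a departure slot $(i^-,C)$.

**Expansion.** To estimate $pP^t$, take $\alpha=1/(2t)$ and $u=(p+u_0)/2$. Fix a sketch that $P$ fits and a fitting model $Q$, and write $\pi=\pi_Q$. Extend measures and functions to $V$ by
$$h[y]=(y/\pi,\ y\bar Q/\pi),\qquad b[f]=(\bar Qf,\ f).$$
Let $\zeta_v$ be the subprobability vector with $\zeta_vf=b[f]_v$, and let $\zeta_C$ be its weighted mean on $V_C$.

An *insertion of size $\theta$* is a matrix $X$ of the form
$$yX=\sum_{\xi=(v,C)}\ \sum_{\xi'=(v',C)}K(\xi,\xi')\,c_\xi(y)\,(\zeta_{v'}-\zeta_C).$$
We require that $K\ge0$, that its row and column sums are at most the corresponding slot weights, and that each $c_\xi$ is linear with $|c_\xi(y)|\le\theta D_\xi(h[y])$.

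Identity (2) gives
$$\Delta:=\bar P-\bar Q=X_P-X_Q+X_0.$$
In $X_P$, the matrix $K$ has entry $x_iP_{ij}$ at $(i^-C,j^+C)$ for $(i,j)\in E_C$, and $c_{i^-C}=(1-\alpha)(a_i-a_C)$. The insertion $X_Q$ is the same with $Q$ in place of $P$. In $X_0$, we have $K=\operatorname{diag}(m)$ and $c=(1-\alpha)c^0$.

Expanding $p(\bar Q+\Delta)^t$ gives $p\bar Q^t$ plus a signed sum of *words*
$$S(X_1,\dots,X_r)=\sum_{0\le s_1<\dots<s_r<t}p\,\bar Q^{s_1}X_1\bar Q^{s_2-s_1-1}X_2\cdots X_r\bar Q^{t-1-s_r}.\tag{3}$$

**Particle.** Define time windows as follows. Put $I_0=[0,t)$. For $1\le\tau<t$, put $I_\tau=[\tau,\tau+2^e)\cap[0,t)$, where $2^e$ is the largest power of two dividing $\tau$. Each time lies in $O(L)$ windows.

Starting from $\tau=s+1$ and moving repeatedly to the end of the current window gives a set $\mathcal T(s)$ of indices. Their windows partition the times strictly between $s$ and $t$. The exponent $e$ increases at every move, so $|\mathcal T(s)|=O(L)$.

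For $h\ge0$, put
$$J_\xi(h)=\big(\sqrt{h_v}-\sqrt{h_C}\big)^2+\frac{\lambda h_C}{m_\xi},\qquad\text{so that}\qquad D_\xi(h)^2\le2(h_v+h_C)J_\xi(h).\tag{4}$$

A particle has a time $\tau$, a state $o$ and a weight $W$. It starts with $\tau=0$, $o\sim p$ and $W=1$. For each insertion of a word it makes three moves.

1. Write $y_s=e_o\bar Q^{s-\tau}$. Choose $s\in I_\tau$ and $\xi$ with probability $m_\xi J_\xi(h[y_s])/Z$. Multiply $W$ by $Zc_\xi(y_s)/J_\xi(h[y_s])$. Here $Z\lesssim1$ is the normaliser supplied by Lemma 4(b).
2. Choose $\xi'=(v',C)$ with probability $K(\xi,\xi')/(4m_\xi)$, and multiply $W$ by $4$.
3. At the last insertion, set $\tau'=t$. Otherwise choose $\tau'$ uniformly from $\mathcal T(s)$ and multiply $W$ by $|\mathcal T(s)|$. Writing $b=b[\bar Q^{\tau'-1-s}\mathbf 1_{o'}]$, choose $o'$ with probability $(b_{v'}+b_C)/2$. Multiply $W$ by $2(b_{v'}-b_C)/(b_{v'}+b_C)$ and move to $(\tau',o')$.

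With any unassigned probability, the weight becomes zero. For words in $X_P$ and $X_Q$, only move 2 of $X_P$ needs the oracle. Particles for words containing $X_0$ are used only in the analysis.

---

**Q-Forecast$(O_P,p,t,\varepsilon,k)$**

- Compute a vector $x$ calibrated for $P$ at $\alpha=1/(2t)$.
- Build a sketch that $P$ fits, and select a fitting model $Q$.
- For each word in $X_P,X_Q$ of length $1,\dots,k+1$:
  - estimate the mean of its particle's output $We_o$ using (M).
- Add the estimates, with their signs, to $p\bar Q^t$, and divide by $(1-\alpha)^t$.
- **Return** a nearest probability vector in $\ell_1$.

---

### 3.3. *Correctness*

**Lemma 1.** *Given $x$ calibrated for $P$ and $\beta,\eta\in(0,1]$, a sketch that $P$ fits can be built with $\tilde O\big(n\alpha^{-1/2}(\beta^{-1}+\eta^{-2})\big)$ queries.*

*Proof.* **Sparsification.** For a known set $F$ of pairs, let $\mathcal E_F$ be $\mathcal E_P$ with its edge sum restricted to $F$. We first find edge weights on $F$ whose form, including the $\kappa$ term, is within relative error $1/100$ of $\mathcal E_F$.

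Let $\mathcal E^{(s)}$ be $\mathcal E_F$ with $\kappa$ replaced by $2^s\kappa$. If $2^s\lambda\ge3$, the known form $2^s\operatorname{diag}(\kappa)$ is within a factor $2$ of it. Suppose that a known form $G$ is within a factor $4$ of $\mathcal E^{(s)}$. Put $\chi_{ij}=\mathbf 1_{i^-}-\mathbf 1_{j^+}$ and $r_{ij}=\chi_{ij}^\top G^{-1}\chi_{ij}$. Then $r_{ij}\le8/\lambda$, and taking a trace gives $\sum_Fx_iP_{ij}r_{ij}\le8n$.

Apply (A) with $\omega_{ij}=x_ir_{ij}/(32n)$ on $F$ and $B=1/\alpha$. On outcome $(i,j)$, return $(32n/r_{ij})\chi_{ij}\chi_{ij}^\top$, and on the null outcome return zero. This matrix is unbiased for the edge sum and lies between $0$ and $128n\,\mathcal E^{(s)}$. By (B), $O(nL)$ draws approximate $\mathcal E^{(s)}$ to relative error $1/100$. The result serves as $G$ for $s-1$. Reaching $s=0$ takes $\lesssim n/\sqrt\alpha$ queries.

**Pieces.** Start with $F$ equal to all pairs, and write $w(F)=\sum_Fx_iP_{ij}$. In each round, compute the approximation $\tilde{\mathcal E}$ of $\mathcal E_F$. Put $\nu_v=\tilde{\mathcal E}(\mathbf 1_v)$ and $U=\{v:\nu_v>4\kappa_v\}$. On $U$, the weight $\nu_v$ is at most $3/2$ times the true degree in $F$. Hence $\nu(U)\le3w(F)$.

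Apply (X) to the approximating graph induced on $U$. Each part becomes a piece containing the pairs of $F$ inside it. One extra piece, with vertex set $V$, takes the pairs of $F$ that have an endpoint outside $U$. The remaining set $F'$ satisfies
$$2w(F')=\sum_{\text{parts }C}\mathcal E_F(\mathbf 1_C)-\mathcal E_F(\mathbf 1_U).$$
The same identity holds for the approximating graph, and each of the two terms on the right is at most $\nu(U)/0.99$. Thus $w(F')\le\nu(U)/40\le w(F)/2$. Once $w(F)\le\lambda$, the set $U$ is empty. There are therefore $O(L)$ rounds.

In each round, also sparsify the extra piece and, separately, the union of the other pieces, which are vertex-disjoint. The diagonal entries give weights with $d^P_\xi+\kappa_v\le m_\xi\le2(d^P_\xi+\kappa_v)$.

By (X), the parts of one round contribute $O(L^2)\mathcal E_P(g)$ to $\sum_\xi m_\xi(\nabla_\xi g)^2$. For the extra piece, bound the weighted variance by the weighted sum of squares. Each of its edges $vv'$ has an endpoint $v$ whose degree in $F$ is at most $5\kappa_v$, and
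$$g_v^2+g_{v'}^2\le3g_v^2+2(g_v-g_{v'})^2.$$
So this piece contributes $O(\mathcal E_P(g))$. Summing over rounds proves (F2).

**Estimates.** Draw $(i,j)$ with probability $x_iP_{ij}/\|x\|_1$, and let $\xi,\xi'$ be its two slots. The vector
$$\|x\|_1\big(e_\xi/\sqrt{m_\xi}+e_{\xi'}/\sqrt{m_{\xi'}}\big)$$
has mean $d^P/\sqrt m$ and second moment at most $2N$. Tool (M) with accuracy $\beta\sqrt\lambda$ gives $\hat d$ in $\tilde O(n/(\beta\sqrt\alpha))$ queries.

For $\hat A$, use (A) with $\omega_{ij}=x_i(1/m_\xi+1/m_{\xi'})/(4N)$ and $B=1/\alpha$. Return the matrix whose only nonzero entry, at $(\xi,\xi')$, is $x_i/(\omega_{ij}\sqrt{m_\xi m_{\xi'}})\le2N$. Its mean is $A^P$. Both second-moment matrices are diagonal. Each diagonal entry sums $4Nx_iP_{ij}/(m_\xi+m_{\xi'})$ over the pairs at one slot, and so is at most $4N$. By (B), $O(NL/\eta^2)$ draws suffice. ∎

**Lemma 2.** *In the setting of (2),*
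$$\sum_\xi m_\xi D_\xi(h)^2\lesssim\mathcal E_Q(h),\qquad|a_i-a_C|\lesssim D_{i^-C}(h),\qquad|c^0_\xi|\lesssim\beta D_\xi(h),$$
*and*
$$|y(Q'-Q)f|\lesssim(\beta+\eta)\sqrt{\mathcal E_Q(h)\,\mathcal E_Q(b)}.\tag{5}$$
*In particular, $X_P$ and $X_Q$ have size $\lesssim1$, and $X_0$ has size $\lesssim\beta$.*

*Proof.* The first bound follows from (F2) and $\lambda h_C^2\le2\lambda h_v^2+2m_\xi(\nabla_\xi h)^2$.

Let $i'$ give the heaviest departure slot of $C$. Applying (F2) to a function of the form $(g,g)$ yields $m_{i^-C}(g_i-g_{i'})^2\lesssim H_Q(g)$. Thus $R_Q(i,i')\lesssim1/m_{i^-C}$, and (F1) gives $|\psi_i-\psi_C|\lesssim\sqrt{\lambda/m_{i^-C}}$. The second bound now follows from
$$a_i-a_C=\psi_i\nabla_{i^-C}h+(\psi_i-\psi_C)h_C.$$

By (F3), $|d^{Q'}_\xi-d^Q_\xi|/m_\xi\le2\beta\sqrt{\lambda/m_\xi}\le2\beta$. Together with $|a_C|\le2|h_C|$ and the second bound, this gives the third.

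Finally, bound the first sum in (2) using $\|A^{Q'}-A^Q\|\le2\eta$, and the second by Cauchy–Schwarz. Applying (F2) to $b$ gives (5). ∎

**Lemma 3.** *Let $x$ be calibrated for $P$ at restart probability $\alpha$. Let $\alpha'\in[0.99\alpha,\alpha]$ and $\varepsilon\le1/2$. With $\lesssim n/(\varepsilon\sqrt\alpha)$ queries, one can compute a vector that is calibrated for $P$ at $\alpha'$ and approximates the corresponding PageRank vector $\pi'$ to entrywise relative error $\varepsilon$.*

*Proof.* Write $\pi=\pi_P$, $H=H_P$ and $P'=(1-\alpha')P$. Define
$$\|y\|_H=\sqrt{H(y/\pi)},\qquad\|z\|_*=\sup_{f\ne0}\frac{zf}{\sqrt{H(f)}}.$$
Testing with $f=y/\pi$ and using (1) gives
$$\|y\|_H\le\|y(I-\bar P)\|_*.\tag{6}$$

**A contraction.** Build a sketch with $\beta$ and $\eta$ equal to a sufficiently small inverse power of $L$, and choose a fitting $Q$. Apply (5) with $P$ as the base chain, $h=(y/\pi,y/\pi)$ and $b=(f,f)$. This gives $\|y(\bar P-\bar Q)\|_*\le\|y\|_H/100$.

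Since $\pi P\le2\pi$ and $\sum_i\pi_if_i^2\le2H(f)/\alpha$, Cauchy–Schwarz gives $\|y(P'-\bar P)\|_*\le0.03\|y\|_H$.

Put $M=I-\bar Q$, $G=(P'-\bar Q)M^{-1}$ and $\|y\|_M=\|yM\|_*$. These two bounds and (6) imply
$$\|y\|_H\le1.02\|y\|_M,\qquad\|yG\|_M\le\|y\|_M/20.$$
Moreover, $\pi'=\pi'G+\alpha'uM^{-1}$ and $\|\alpha'u\|_*\le\sqrt{2\alpha}$. Hence $\|\pi'\|_M\le2\sqrt\alpha$.

**Estimating $yP$.** Let $y$ be known, with $\|y\|_M\le4\sqrt\alpha$, and put $a=y/x$. Draw $(i,j)$ with probability $x_iP_{ij}/\|x\|_1$, let $C$ be its piece, and set
$$Y=\|x\|_1\,a_i\left(\frac{e_{j^+C}}{\sqrt{m_{j^+C}}}-\frac{e_{i^-C}}{\sqrt{m_{i^-C}}}\right).$$
Then
$$y(P-I)f=\sum_\xi(\mathbb EY)_\xi\sqrt{m_\xi}\,\nabla_\xi(f,f).$$
By (F2), an error $w$ in $\mathbb EY$ causes an error $z$ in $yP'$ that is a fixed linear function of $w$, with $\|z\|_*\lesssim\|w\|_2$. Using $a_i^2\le2a_C^2+2(a_i-a_C)^2$ and Lemma 2,
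$$\mathbb E\|Y\|_2^2\le3\sum_\xi a_C^2+\frac6\lambda\sum_{(i^-,C)}m_{i^-C}(a_i-a_C)^2\lesssim\frac{\|y\|_H^2}{\lambda}\lesssim n.$$
Apply (M) with accuracy $\theta\sqrt\lambda$, where $\theta=\varepsilon/L^c$ for a large constant $c$. This costs $\lesssim n/(\varepsilon\sqrt\alpha)$ queries. The coordinate directions give $\|w\|_2\le\theta\sqrt{\lambda N}$, and therefore $\|z\|_*\le\sqrt\alpha$.

**Iteration.** Start from $y_0=0$ and set
$$y_{s+1}=\big(\alpha'u+y_s(P'-\bar Q)+z_s\big)M^{-1},$$
where $z_s$ is the error of a fresh estimate. The error $q_s=y_s-\pi'$ satisfies $q_{s+1}=q_sG+z_sM^{-1}$. By induction, $\|q_s\|_M\le2\sqrt\alpha$, so the hypothesis $\|y_s\|_M\le4\sqrt\alpha$ is maintained.

Fix a linear functional $\ell$ with $|\ell(q)|\le\|q\|_M$. After $S=O(L)$ iterations,
$$\ell(q_S)=\ell(q_0G^S)+\sum_{s<S}\ell\big(z_sM^{-1}G^{S-1-s}\big).$$
The first term is at most $\theta\sqrt\lambda$ in absolute value. Each other term is the inner product of $w_s$ with a vector of length $\lesssim1$. That vector is unknown, but it is determined before the iteration starts. The directional guarantee in (M) therefore gives
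$$|\ell(q_S)|\lesssim\theta\sqrt\lambda.\tag{7}$$

Let $H'$ and $R'$ be the quantities of Section 3.2 for $P$ at $\alpha'$. The geometric series for PageRank shows that $\pi'\ge0.99\pi$, so $H'\ge H/2$. Inequality (6) at $\alpha'$ then gives
$$\sqrt{H'(q/\pi')}\le\sqrt2\,\|q(I-P')\|_*\le2\|q\|_M.$$
Thus $q\mapsto q_i/\pi'_i$ has norm $O(\lambda^{-1/2})$, and $q\mapsto q_i/\pi'_i-q_{i'}/\pi'_{i'}$ has norm at most $2\sqrt{R'(i,i')}$. Apply (7) to these $O(n^2)$ functionals. For $c$ large enough, $y_S$ has both required properties. ∎

The remaining lemmas use the finite-horizon setting, with $\alpha=1/(2t)$ and $\pi=\pi_Q$. Write $\|y\|_{1/\pi}^2=\sum_iy_i^2/\pi_i$ and $\|f\|_\pi^2=\sum_i\pi_if_i^2$.

An *envelope* is a sequence
$$\rho_s=\sum_{s'\le s}\sigma_{s'}\bar Q^{s-s'},\qquad0\le s\le t,$$
with nonnegative sources $\sigma_0,\dots,\sigma_t$. Its mass is $|\rho|=\sum_s\|\sigma_s\|_1$. Sums and nonnegative multiples of envelopes are envelopes, and $\rho_\tau\bar Q^{s-\tau}\le\rho_s$ for $\tau\le s$.

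**Lemma 4.** *(a) For all $y$ and $f$,*
$$\sum_{s\ge0}\mathcal E_Q(h[y\bar Q^s])=O(\|y\|_{1/\pi}^2),\qquad\sum_{s\ge0}\mathcal E_Q(b[\bar Q^sf])=O(\|f\|_\pi^2).$$
*(b) For every envelope $\rho$,*
$$\sum_{s<t}\mathcal E_Q\big(\sqrt{h[\rho_s]}\big)\lesssim|\rho|,\qquad\sum_{s<t}\sum_\xi m_\xi J_\xi(h[\rho_s])\lesssim|\rho|.$$

*Proof.* For convex $\Phi$ with $\Phi(0)=0$, put $B_\Phi(z,z')=\Phi(z)-\Phi(z')-\Phi'(z')(z-z')$. Let $h=h[y]$ and $b=b[f]$.

The value $h_{j^+}$ is an average of the $h_{i^-}$, with weights $\pi_i\bar Q_{ij}/\pi_j$, and of $0$, with weight $\alpha u_j/\pi_j$. Similarly, $b_{i^-}$ is an average of the $f_j$ and $0$. The linear terms of $B_\Phi$ cancel in these averages, so
$$\sum_{ij}\pi_i\bar Q_{ij}B_\Phi(h_{i^-},h_{j^+})+\alpha\sum_ju_jB_\Phi(0,h_{j^+})=(1-\alpha)\sum_i\pi_i\Phi(h_{i^-})-\sum_j\pi_j\Phi(h_{j^+}),\tag{8}$$
$$\sum_j\bar Q_{ij}B_\Phi(f_j,b_{i^-})+\alpha B_\Phi(0,b_{i^-})=(\bar Q\Phi(f))_i-\Phi(b_{i^-}).\tag{9}$$

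(a) Take $\Phi(z)=z^2$, and sum (9) against $\pi$. For $g=h$ and for $g=b$, the decrease of the squared norm in one step is exactly
$$\sum_{ij}\pi_i\bar Q_{ij}(g_{i^-}-g_{j^+})^2+\alpha\sum_i\pi_ig_{i^-}^2+\alpha\sum_ju_jg_{j^+}^2.$$
These decreases telescope, and $\alpha u_j\ge\lambda$. Each $\kappa$ term missing at one step appears at a neighbouring step, apart from one initial term. That term is at most a constant times the initial squared norm, because $\kappa_{i^\pm}=O(\pi_i)$.

(b) The map $h\mapsto\mathcal E_Q(\sqrt h)$ is homogeneous and subadditive. For the first bound it therefore suffices to treat one source of mass one.

Take $\Phi(z)=z\log z$. Then $B_\Phi(z,z')\ge(\sqrt z-\sqrt{z'})^2$ and $B_\Phi(0,z')=z'$. For a subprobability vector $y$, the quantity $\sum_i\pi_i\Phi(y_i/\pi_i)$ lies in $[-1,\log(1/\lambda)]$. Hence (8), summed over at most $t$ steps, is at most $\log(1/\lambda)+2$. This controls the edge terms and all the $\lambda$ terms except the initial one, which is at most $1$. The $\alpha x$ terms total $O(\alpha t)=O(1)$.

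For the second bound, let $g\ge0$ on a piece. The difference between $\sqrt{g_C}$ and the mean of $\sqrt g$ is at most the standard deviation of $\sqrt g$. Consequently,
$$\sum_{v\in V_C}m_{vC}\big(\sqrt{g_v}-\sqrt{g_C}\big)^2\le2\min_c\sum_{v\in V_C}m_{vC}\big(\sqrt{g_v}-c\big)^2.\tag{10}$$
Also, $\lambda h_C\le2\lambda h_v+2m_\xi(\sqrt{h_v}-\sqrt{h_C})^2$. By (F2), these inequalities give $\sum_\xi m_\xi J_\xi(h)\lesssim\mathcal E_Q(\sqrt h)$. ∎

**Lemma 5.** *For an absolute constant $c_1$ and every $r\ge1$, the term of order $r$ in $\Delta$ in $p(\bar Q+\Delta)^t$ has $\ell_1$ norm at most $\sqrt t\,\big(L^{c_1}(\beta+\eta)\big)^r$.*

*Proof.* Define
$$y^{(0)}_s=p\bar Q^s,\qquad y^{(r+1)}_{s'}=\sum_{s<s'}y^{(r)}_s\Delta\bar Q^{s'-1-s},\qquad E_r=\sum_{s<t}\mathcal E_Q(h[y_s^{(r)}]).$$
The term in question is $y^{(r)}_t$. Since $\pi\ge\alpha p/2$, we have $\|p\|^2_{1/\pi}\le4t$, and so $E_0=O(t)$.

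Let $S$ be a set of times below $\tau$. Testing against $f$ and using (5), Cauchy–Schwarz and the backward bound of Lemma 4(a), we obtain
$$\Big\|\sum_{s\in S}y_s^{(r)}\Delta\bar Q^{\tau-1-s}\Big\|_{1/\pi}^2\lesssim(\beta+\eta)^2\sum_{s\in S}\mathcal E_Q(h[y^{(r)}_s]).\tag{11}$$

Let $z_\tau$ be the vector on the left for $S=\{s:\tau\in\mathcal T(s)\}$. Then
$$y_{s'}^{(r+1)}=\sum_{\tau:\,s'\in I_\tau}z_\tau\bar Q^{s'-\tau},$$
a sum of $O(L)$ terms. The forward bound of Lemma 4(a), followed by (11) and $|\mathcal T(s)|=O(L)$, gives
$$E_{r+1}\lesssim\sum_\tau\|z_\tau\|_{1/\pi}^2\lesssim(\beta+\eta)^2E_r.$$
Finally, apply (11) at order $r-1$ with $\tau=t$, and use $\|y\|_1\le\|y\|_{1/\pi}$. ∎

The factor $\sqrt t$ in Lemma 5 is the price of an arbitrary start. It affects only the truncation order. The next two lemmas keep it out of the sampling variance.

**Lemma 6.** *For every envelope $\rho$ there is an envelope $\rho'$ with $|\rho'|\lesssim|\rho|$ and the following property. For every $\tau\le t$ and every state $o$, the functions $h^s=h[\rho_s]$ and $b^s=b[\bar Q^{\tau-1-s}\mathbf 1_o]$ satisfy*
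$$\sum_{s<\tau}\sum_\xi m_\xi h_C^s\Big(\sqrt{b^s_v}-\sqrt{b^s_C}\Big)^2\le\rho'_\tau(o).$$

*Proof.* Suppose coefficients $c_{s,v}\ge0$ do not depend on $(\tau,o)$. Then
$$(\tau,o)\mapsto\sum_{s<\tau}\sum_vc_{s,v}b_v^s\quad\text{is an envelope of mass at most }\sum_{s,v}c_{s,v}.\tag{12}$$
Its source at time $s+1$ is $\sum_vc_{s,v}\zeta_v$.

Fix $s$, omit it from the notation, and put $g=\sqrt{hb}$. We have
$$\sqrt{h_Cb_v}-g_C=\nabla_\xi g+\big(\sqrt{h_C}-\sqrt{h_v}\big)\sqrt{b_v}.$$
By (10) and (F2),
$$\sum_\xi m_\xi h_C\big(\sqrt{b_v}-\sqrt{b_C}\big)^2\le4L^{c_0}\mathcal E_Q(g)+4\sum_\xi m_\xi J_\xi(h)\,b_v.$$
Splitting the difference of the product $\sqrt h\sqrt b$ across each edge gives
$$\mathcal E_Q(g)\le6\sum_{ij}\rho_s(i)\bar Q_{ij}\big(\sqrt{b_{i^-}}-\sqrt{b_{j^+}}\big)^2+2\sum_{ij}x_iQ_{ij}\big(\sqrt{h_{i^-}}-\sqrt{h_{j^+}}\big)^2b_{j^+}+\sum_v\kappa_vh_vb_v.$$
After summation over $s$, the three terms that are linear in $b$ have the form (12). By Lemma 4(b), their coefficients total $\lesssim|\rho|$.

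It remains to bound the first sum in the last display. Put $f_s=\bar Q^{\tau-s}\mathbf 1_o$ and $\Phi(z)=z\log z$. By (9) and $\Phi(f_\tau)=0$, its total over $s<\tau$ is at most
$$\sum_{s<\tau}\big(\rho_s\bar Q\,\Phi(f_{s+1})-\rho_s\Phi(f_s)\big)=-\sum_{s\le\tau}\sigma_s\Phi(f_s).$$
With $N_0=n(t+1)$, we have $-\Phi(z)\le z\log N_0+1/N_0$. The total is therefore at most $\rho_\tau(o)\log N_0+|\rho|/N_0$. The last constant is dominated by the envelope with source $|\rho|/N_0$ at every state and time, and that envelope has mass $|\rho|$. ∎

**Lemma 7.** *For insertions $X_1,\dots,X_r$ of sizes $\theta_1,\dots,\theta_r$, the final state and weight of the particle satisfy*
$$\mathbb E[We_o]=S(X_1,\dots,X_r),\qquad\mathbb EW^2\le L^{O(r)}\theta_1^2\cdots\theta_r^2.$$
*If each insertion is $X_P$ or $X_Q$, the particle can be sampled coherently with $\tilde O(r\sqrt t)$ queries.*

*Proof.* The probabilities in the three moves sum to at most one, by Lemma 4(b), the row sums of $K$, and $\|\zeta_v\|_1\le1$, respectively.

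In these moves, the product of the probability and the weight factor equals, in turn,
$$m_\xi c_\xi(e_o\bar Q^{s-\tau}),\qquad K(\xi,\xi')/m_\xi,\qquad\big((\zeta_{v'}-\zeta_C)\bar Q^{\tau'-1-s}\big)(o').$$
Outcomes of probability zero have zero coefficient; in move 1 this follows from (4). Each later insertion time lies in exactly one window indexed by $\mathcal T(s)$. Summing over all choices therefore gives (3).

For the second moment, we maintain an envelope $\rho$ such that
$$\mathbb E\big[W^2;\text{ the particle is at }(\tau,o)\big]\le\rho_\tau(o)\quad\text{for all }\tau,o.$$
Initially, $\rho_s=p\bar Q^s$ works and has mass one. Consider an insertion of size $\theta$, and put $h^s=h[\rho_s]$.

*Move 1.* Use (4), the inequality $\rho_\tau\bar Q^{s-\tau}\le\rho_s$, and the fact that $s$ lies in $O(L)$ windows. They give
$$\mathbb E[W^2;(s,\xi)]\lesssim\theta^2m_\xi(h_v^s+h_C^s)\le\theta^2m_\xi\big(3h^s_C+2J_\xi(h^s)\big).$$

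*Move 2.* The matrix $K$ stays within a piece, and its column sums are at most the slot weights. Hence
$$\mathbb E[W^2;(s,\xi')]\lesssim\theta^2\big(m_{\xi'}h_C^s+c_{s,\xi'}\big),\qquad c_{s,\xi'}=\sum_\xi K(\xi,\xi')J_\xi(h^s).$$
The row sums of $K$ and Lemma 4(b) give $\sum_{s,\xi'}c_{s,\xi'}\lesssim|\rho|$.

*Move 3.* The probability of $(\tau',o')$ times the squared weight factor is at most
$$O(L)\,\frac{(b_{v'}-b_C)^2}{b_{v'}+b_C}\le O(L)\big(\sqrt{b_{v'}}-\sqrt{b_C}\big)^2\le O(L)\,(b_{v'}+b_C).$$
For the term $m_{\xi'}h^s_C$, use the middle bound and Lemma 6. For the term $c_{s,\xi'}$, use the last bound and (12), noting that $b_C$ is an average of values $b_v$.

The invariant is thus restored with an envelope of mass $\lesssim\theta^2|\rho|$. At the end, $\mathbb EW^2\le\|\rho_t\|_1\le|\rho|$, which proves the bound.

Finally, implement move 2 of $X_P$ at $\xi=(i^-,C)$ by (A). Use weights $x_i/(4m_\xi)$ on the pairs of $E_C$ in row $i$, and zero elsewhere. Since $m_\xi\ge d^P_\xi+\alpha x_i$, the hypotheses hold with $B=1/\alpha=2t$ for every $\xi$. The same amplification circuit therefore works in superposition over $\xi$. All other probabilities and all weight factors are known. ∎

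## 4. Analytical Study

Two families of hub chains can be analysed exactly. The first separates the present task from the amplitude update, and the second supplies the lower bounds. No experiments are reported.

### 4.1. *Bias of the Amplitude Update*

Let every row of $P$ equal a distribution $\mu$. This chain is reversible, has spectral gap one, and satisfies $pP=\mu$. The update of Peretz et al. (2025) produces amplitudes proportional to $\sum_i\sqrt{p_i}P_{ij}$, and hence to $\mu_j$. It therefore samples $j$ with probability $\mu_j^2/\|\mu\|_2^2$.

Give one hub mass $n^{-1/4}$ and spread the remainder evenly. The update then assigns the hub probability $1-O(n^{-1/2})$, so its total-variation error is $1-O(n^{-1/4})$. This happens with exact gates and unlimited shots. An error bound for that update must therefore include its bias, in addition to implementation and sampling errors.

### 4.2. *A Hard Family*

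Let $n\ge3$, let $T\ge1$ be an integer, and let $\theta\in(0,1]$. Put $q=1/(4T)$. Take one hub and $n-1$ leaves. Mark $n'=\lfloor(n-1)/2\rfloor\ge n/4$ leaves, and give each its own unmarked twin. For $z\in\{0,1\}^{n'}$, define $P_z$ as follows:

- the hub moves to each leaf with probability $q/(n-1)$;
- marked leaf $a$ moves to the hub with probability $q(1+\theta z_a)$;
- every other leaf moves to the hub with probability $q$;
- otherwise the chain stays where it is.

The chain is reversible because its graph is a tree. Every row gives the hub probability at least $q$, so any two rows of $P_z^{3T}$ are within total variation $1/2$.

If $z_a=0$, leaf $a$ and its twin have equal mass under both $u_0P_z^T$ and the stationary distribution. Suppose $z_a=1$. The two leaves receive equal inflow, and the twin retains more of it. Counting only their initial mass, the twin's excess at time $T$ is at least
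$$\frac{(1-q)^T-(1-q-q\theta)^T}{n}\ge\frac{\theta}{8n}.\tag{13}$$
At stationarity the hub has mass at least $1/2$, and detailed balance gives an excess of at least $\theta/(4n)$.

## 5. Results

### 5.1. *Main findings*

Throughout, $\varepsilon,\delta\in(0,1/2]$.

**Theorem 1.** *Let $P$ be any $n$-state chain, let $p$ be a known distribution, and let $t,k\ge1$ be integers. With probability at least $1-\delta$, Q-Forecast returns $pP^t$ to total-variation error $\varepsilon$, using*
$$L^{O(k)}\,n\sqrt t\,\Big(\frac1\varepsilon+t^{1/k}\Big)$$
*queries. This is $\tilde O(n\sqrt t/\varepsilon)$ whenever $\varepsilon\le t^{-c}$ for a fixed $c>0$. For all $\varepsilon$, a suitable $k$ gives $L^{O(1)}e^{O(\sqrt{\log t\,\log L})}\,n\sqrt t/\varepsilon$.*

*Proof.* We first calibrate at restart probability $1/2$. There, $\pi_P$ can be sampled by starting from $u$ and making a geometric number of transitions. By Chernoff's inequality, $O(nL)$ samples give
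$$|x_i-\pi_P(i)|\le\tfrac12\sqrt{\lambda\pi_P(i)}\quad\text{for all }i.$$
Testing with indicator functions shows that $R_P(i,i')\ge\max\{1/\pi_P(i),1/\pi_P(i')\}$ for $i\ne i'$. Hence $x$ is calibrated. Then $O(L)$ applications of Lemma 3, each with accuracy $1/2$, reach $\alpha=1/(2t)$ with $\lesssim n\sqrt t$ queries.

For a large absolute constant $c_2$, choose
$$\eta=\frac1{4L^{c_1}}\Big(\frac{\varepsilon}{20\sqrt t}\Big)^{1/(k+2)},\qquad\beta=\min\{\eta,\ \varepsilon L^{-c_2k}\}.$$
The weighted arithmetic–geometric mean inequality gives $(t/\varepsilon^2)^{1/(k+2)}\le t^{1/k}+1/\varepsilon$. So Lemma 1 builds the sketch within the stated budget.

There are three sources of $\ell_1$ error in the estimate of $p\bar P^t$.

- By Lemma 5, the orders $r\ge k+2$ contribute at most $\varepsilon/20$.
- Fewer than $3^{k+2}$ shorter words contain $X_0$. By Lemmas 2 and 7, each has norm at most $\mathbb E|W|\le\beta L^{O(k)}$. For $c_2$ large, they contribute at most $\varepsilon/20$.
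- Fewer than $2^{k+2}$ words remain. Estimate each by (M) with coordinate accuracy $\varepsilon/(20\cdot2^{k+2}n)$. The total error is at most $\varepsilon/20$.

By Lemma 7, the last step uses $L^{O(k)}n/\varepsilon$ particles, each costing $\tilde O(k\sqrt t)$ queries. Dividing by $(1-\alpha)^t\ge1/2$ at most doubles the error, and so does projecting onto the simplex. The final $\ell_1$ error is below $\varepsilon$.

The last two claims follow by taking $k=\lceil1/c\rceil$ and $k=1+\lfloor\sqrt{\log t/\log L}\rfloor$, respectively. ∎

**Theorem 2.** *Each of the following succeeds with probability at least $1-\delta$.*

*(a) For any chain, any $\alpha\in(0,1/2]$ and any known distribution $u\ge u_0/2$, the vector $\alpha u(I-(1-\alpha)P)^{-1}$ can be estimated to entrywise relative error $\varepsilon$ with $\tilde O(n/(\varepsilon\sqrt\alpha))$ queries.*

*(b) Suppose an integer $t_{\rm mix}\ge1$ is given such that any two rows of $P^{t_{\rm mix}}$ are within total variation $1/2$. Then the stationary distribution can be estimated to total-variation error $\varepsilon$ with $\tilde O(n\sqrt{t_{\rm mix}}/\varepsilon)$ queries.*

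*Proof.* (a) Calibrate at $\alpha$ as in the proof of Theorem 1. Then apply Lemma 3 once more, with $\alpha'=\alpha$ and accuracy $\varepsilon$.

(b) Take $\alpha=1/(8t_{\rm mix})$ and $P_\alpha=\alpha\sum_{s\ge0}\bar P^s$. This stochastic matrix fixes the stationary distribution. It contracts total variation by a factor at most $\alpha t_{\rm mix}+1/2=5/8$. For any known distribution $\mu$,
$$\mu P_\alpha=2\Big(\frac{\mu+u_0}2\Big)P_\alpha-u_0P_\alpha.$$
Part (a), followed by projection onto the simplex, therefore estimates $\mu P_\alpha$ to total-variation error $\varepsilon/8$. After $s$ iterations of this step, the error is at most $(5/8)^s+\varepsilon/3$. Take $s=O(\log(1/\varepsilon))$. ∎

**Theorem 3.** *Let $n\ge3$, $T\ge1$ and $\varepsilon\le1/1280$. Estimating $u_0P^T$ to total-variation error $\varepsilon$ with probability $2/3$ requires $\Omega(n\sqrt T/\varepsilon)$ quantum queries, or $\Omega(nT/\varepsilon^2)$ classical transition samples. The same bounds hold for the stationary distribution when $t_{\rm mix}=3T$. They hold even for reversible chains.*

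*Proof.* Use Section 4.2 with $\theta=1280\varepsilon$ and uniformly random $z$. Guess $z_a$ by comparing the estimated excess of the twin with $\theta/(16n)$. By (13) and its stationary counterpart, each wrong guess accounts for $\ell_1$ error at least $\theta/(16n)$ on its own pair of leaves. A successful estimate thus gives at most $32n\varepsilon/\theta\le n'/10$ wrong guesses.

An average bit is therefore guessed correctly with probability at least $0.6$. Let $z^a$ denote $z$ with bit $a$ flipped. The output distributions on $z$ and $z^a$ must have average total-variation distance at least $0.2$.

For the quantum bound we use the adversary argument of Ambainis (2002). Implement each leaf's row by a planar rotation, composed with a fixed unitary. The oracles for $z$ and $z^a$ then differ by $O(\theta\sqrt q)$ in norm. They differ only on the range of the projector $\Pi_a$ onto queries of row $a$.

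Let $\Psi_z$ be the purified state of the algorithm, and consider
$$\mathbb E_z\sum_a\operatorname{Re}\langle\Psi_z|\Psi_{z^a}\rangle.$$
This quantity starts at $n'$. By the distance bound and concavity, it ends at no more than $n'\sqrt{1-0.2^2}$. One query changes it by at most
$$O(\theta\sqrt q)\;\mathbb E_z\sum_a\|\Pi_a\Psi_z\|\,\|\Pi_a\Psi_{z^a}\|=O(\theta\sqrt q),$$
because the projectors $\Pi_a$ are orthogonal. Hence $\Omega(n'/(\theta\sqrt q))$ queries are needed.

Classically, one sample from row $a$ contributes $O(\theta^2q)$ to the Kullback–Leibler divergence between the transcripts on $z$ and $z^a$. Other rows contribute nothing. With $S$ samples, the average divergence is $O(S\theta^2q/n')$. Pinsker's inequality gives $S=\Omega(n'/(\theta^2q))$. ∎

### 5.2. *Comparison across estimators*

Table 2 lists guarantees for unrestricted chains, with logarithmic factors omitted. The amplitude update is absent because, by Section 4.1, it does not reach arbitrary accuracy at any budget.

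**Table 2.** Queries for total-variation error $\varepsilon$.

| Method | $t$-step distribution | Stationary distribution |
|---|---|---|
| Classical trajectories (optimal by Theorem 3) | $nt/\varepsilon^2$ | $nt_{\rm mix}/\varepsilon^2$ |
| Coherent trajectories with van Apeldoorn (2021) | $nt/\varepsilon$ | $nt_{\rm mix}/\varepsilon$ |
| **Theorems 1 and 2** (any fixed $k$) | $n\sqrt t\,(1/\varepsilon+t^{1/k})$ | $n\sqrt{t_{\rm mix}}/\varepsilon$ |
| **Quantum lower bound, Theorem 3** | $n\sqrt t/\varepsilon$ | $n\sqrt{t_{\rm mix}}/\varepsilon$ |

## 6. Discussion

The analysis supports three conclusions.

- **Hubs need not be removed.** The sketch weights each state by its flow, so the query bounds do not depend on degree imbalance or on the smallest stationary probability.
- **Learning a distribution does not require reversibility.** The model carries the long stretches of evolution. The oracle supplies only a few corrections, each found by amplitude amplification in about $\sqrt t$ queries.
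- **The speedup is quadratic in both horizon and precision.** Theorem 3 shows that neither exponent can be improved and that the dependence on $n$ remains linear.

The results have several limits. They count oracle calls, and we have not shown that the model $Q$ can be selected in polynomial time. The logarithmic factors are large, so no practical gain is claimed for a small catalogue whose transition matrix is already stored. Theorem 1 treats one prescribed horizon. It is optimal up to logarithms when $\varepsilon\le t^{-\Omega(1)}$, but a subpolynomial gap remains at coarser precision.

Three questions remain open:

- **Coarse precision.** Can the term $t^{1/k}$ be removed?
- **Whole trajectories.** Can all of $pP,\dots,pP^t$ be learned within the same budget?
- **Gate complexity.** Can the sketch and the particles be implemented in time comparable to their query count?
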